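# The Optimal Switching Curve of Two Tandem Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the customers at two exponential servers in series, with arrival rate $\lambda$ and service rates $\mu_1,\mu_2>\lambda$. A customer costs $c_1$ per unit time in the first queue and $c_2>c_1$ in the second, and the first server may be idled. It has been known since the 1980s that the average cost is minimized by working at the state $(n,y)$ exactly when $y<s(n)$, for some nondecreasing curve $s$. We locate this curve for large $n$ and all such parameters: $s(n)=\lceil\sigma(n)+o(1)\rceil$, where
$$\sigma(n)=\frac{\log(\kappa n)}{\log(\mu_1/\mu_2)},\qquad \sigma(n)=\beta\sqrt n+\beta_0,\qquad \sigma(n)=\gamma n+\gamma_0$$
for $\mu_1>\mu_2$, $\mu_1=\mu_2$ and $\mu_1<\mu_2$ respectively. The constants $\kappa,\beta,\beta_0,\gamma$ are explicit, and $\gamma_0$ is an explicit function of the optimal cost. The proof has three steps: 1) show that the gain from one service solves a stopping problem for the unconstrained walk, with unknown boundary data; 2) estimate these data from the optimality equation; 3) trap the solution between explicit sub- and supersolutions. We also obtain the second term of the relative value function.

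**MSC classes:** 60K25, 90C40, 60G40. **Keywords:** tandem queues, optimal control, switching curves, safety stocks, optimal stopping.

## 1 Introduction and definitions

Let $I_1,I_2,\dots$ be independent and take the values $(1,0)$, $(-1,1)$, $(0,-1)$ with probabilities $\lambda,\mu_1,\mu_2$. At each time $i$ a controller chooses to *work* or to *idle*. Then $X_{i+1}\doteq X_i+I_{i+1}$, unless this point is outside $\mathbb Z_+^2$, or $I_{i+1}=(-1,1)$ and the controller idles; in those cases $X_{i+1}\doteq X_i$. Thus $X$ is the uniformized queue length process of two tandem queues whose first server can be switched off. The state $x=(n,y)$ costs $c(x)\doteq c_1n+c_2y$ per step. We assume
$$0\le\lambda<\mu_1,\mu_2,\qquad 0<c_1<c_2,$$
and put
$$\bar c\doteq c_2-c_1,\qquad \nu\doteq\mu_2-\lambda,\qquad R\doteq\mu_1/\mu_2,\qquad \rho_j\doteq\lambda/\mu_j .$$

The least long run average cost $\eta$ and the relative value function $h$ (see Proposition 2.1) satisfy
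$$\eta+h(n,y)=c(n,y)+\lambda h(n+1,y)+\mu_2h(n,(y-1)^+)+\mu_1\min\{h(n,y),h(n-1,y+1)\},\tag{1}$$
where the second entry of the minimum is absent if $n=0$. An action is *optimal* if it attains the minimum. For $\lambda=0$ we have $\eta=0$, and $h$ is the least total cost of emptying the system. The *switching curve* is
$$s(n)\doteq\min\{y\ge0:\ h(n,y)\le h(n-1,y+1)\},\qquad n\ge1 .$$
We prove in Section 4 that $s(n)=\lceil\sigma(n)+o(1)\rceil$ for the following function $\sigma$.

If $\mu_1>\mu_2$,
$$\sigma(n)\doteq\frac{\log(\kappa n)}{\log R},\qquad \kappa\doteq\frac{c_1\,\mu_2\,(\mu_1-\mu_2)^2}{(c_2-c_1)\,\mu_1^2\,(\mu_2-\lambda)} .\tag{2}$$

If $\mu_1=\mu_2=\mu$,
$$\sigma(n)\doteq\beta\sqrt n+\frac{\beta^2}{4}+\frac{\lambda}{\mu-\lambda}-\frac12,\qquad \beta\doteq\alpha\sqrt{\frac{2\mu}{\mu-\lambda}},\tag{3}$$
where $\alpha$ is the unique positive root of $\alpha e^{\alpha^2/2}\int_0^\alpha e^{-z^2/2}dz=c_1/\bar c$.

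If $\mu_1<\mu_2$,
$$\sigma(n)\doteq\frac{a_1n+b+\mathbb EW}{a_2}-1,\qquad a_1\doteq\frac{c_1}{\mu_1-\lambda},\quad a_2\doteq\frac{c_2}{\mu_2-\mu_1},\quad b\doteq\frac{\lambda a_1+\mu_1a_2-\eta}{\mu_1-\lambda}.\tag{4}$$
Here $W\doteq-\inf_{i\ge0}S_i$, where $S$ is the random walk from $0$ with steps $a_1$, $-a_1-a_2$, $a_2$ of probabilities $\lambda,\mu_1,\mu_2$. Its mean step is $\bar c>0$, and $\mathbb EW=\sum_{i\ge1}\mathbb E[S_i^-]/i$ by Spitzer's formula [16].

Rosberg, Varaiya and Walrand [12] showed that a monotone curve is optimal, but their argument does not say where it lies. The fluid model gives a switching line of slope $a_1/a_2$ when $\mu_1<\mu_2$. When $\mu_1\ge\mu_2$ the fluid line collapses onto the axis [2, 11]. For $\mu_1>\mu_2$, logarithmic curves were proposed and shown to perform well in [6, 10]. These are statements about the cost of chosen policies. We know of no earlier result that locates the optimal curve itself to within a bounded error, in any of the three cases.

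Our errors tend to zero, so the formulas give the exact integer threshold whenever $\sigma(n)$ is not very close to an integer. For instance, $s(n)=\lceil\sigma(n)\rceil$ for all but $O(\log^2N)$ values of $n\le N$ if $\mu_1>\mu_2$, and for all but $O(N^{6/7})$ values if $\mu_1=\mu_2$.

Section 2 turns (1) into a stopping problem for a walk with neither control nor constraints. Section 3 develops tools for that problem, and Section 4 proves the main result. Section 5 gives an example, Section 6 reviews related work and the origin of the techniques, and Section 7 lists what remains open.

Throughout, $C$ and $\delta$ are positive constants that may change from line to line. They and the constants in $O(\cdot)$ may depend on the parameters but not on the state.

## 2 Derivation of the stopping problem

Let
$$B\doteq\{(n,y)\in\mathbb Z^2:n\ge1,\ y\ge0\},\qquad \partial B\doteq\{(n,-1):n\ge1\}\cup\{(0,y):y\ge1\}.$$
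For $f:\mathbb Z_+^2\to\mathbb R$ and $(n,y)\in B$ define
$$G_f(n,y)\doteq f(n,y)-f(n-1,y),\qquad \Delta_f(n,y)\doteq f(n,y)-f(n-1,y+1).$$
Put also $\Delta_f(n,-1)\doteq G_f(n,0)$, $u_f\doteq\Delta_f^+$ and $u_f(0,y)\doteq0$. On $B$,
$$\Delta_f(n+1,y)-\Delta_f(n,y)=G_f(n+1,y)-G_f(n,y+1).\tag{5}$$

Let $\mathcal M$ be the set of functions $f$ such that

- (M1) $f$ is nondecreasing in both coordinates;
- (M2) $G_f$ is nondecreasing in $y$;
- (M3) on $B$, $\Delta_f$ is nondecreasing in $n$ and nonincreasing in $y$.

This is a convex cone that is closed under pointwise limits and contains $c$. For $f\in\mathcal M$, (5) gives
$$G_f(n,y)\le G_f(n,y+1)\le G_f(n+1,y).\tag{6}$$
By (6) and (M1), property (M3) extends to the row $y=-1$.

The next two results are classical [12, 13, 17]. We include proofs because we need them in this form.

**Lemma 1.** *If $f\in\mathcal M$, then $f(n+1,y)$, $f(n,(y-1)^+)$ and $\tilde f\doteq f-u_f$ belong to $\mathcal M$.*

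*Proof.* The first case is clear. The second function has differences $G_f(n,(y-1)^+)$ and $\Delta_f(n,y-1)$, so it is in $\mathcal M$.

The function $\tilde f$ is the minimum that appears in (1), with $f$ in place of $h$. It is nondecreasing in $y$, and $\tilde f(n+1,y)\ge f(n,y)\ge\tilde f(n,y)$. Property (M3) follows from
$$\Delta_{\tilde f}(n,y)=\min\{\Delta_f(n,y),0\}+u_f(n-1,y+1).$$
For (M2) use $G_{\tilde f}(n,y)=G_f(n,y)-u_f(n,y)+u_f(n-1,y)$. If $u_f(n-1,y)=0$, no term decreases when $y$ is replaced by $y+1$. If $u_f(n-1,y)>0$, then (5) gives $G_{\tilde f}(n,y)=G_f(n-1,y+1)$, while (5) and (M3) give $G_{\tilde f}(n,y+1)\ge G_f(n-1,y+2)$. ∎

**Proposition 2.1.** *Equation (1) has a solution in which $\eta\ge0$ is the least average cost, $h\in\mathcal M$, $h(0)=0$ and $h(n,y)\le C(1+n+y)^2$. Any policy that uses only optimal actions has average cost $\eta$.*

*Proof.* Let $V_q$ be the optimal cost with discount factor $q<1$. It is the limit of value iteration started from $0$, so $V_q\in\mathcal M$ by Lemma 1.

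Under the policy that never idles, $An^2+(n+y)^2$ has drift at most $C-\delta(n+y)$ if $A$ is large. By Foster's criterion, the expected cost of this policy until it reaches $0$ is at most $C(1+n+y)^2$. Hence
$$0\le V_q(n,y)-V_q(0)\le C(1+n+y)^2 .$$
In particular $(1-q)V_q(0)=q\lambda(V_q(1,0)-V_q(0))$ is bounded. Along a sequence $q\uparrow1$ we get $V_q-V_q(0)\to h$ and $(1-q)V_q(0)\to\eta$, and the discounted optimality equation becomes (1).

By the Abelian inequality, the upper average cost of any policy is at least $\limsup_{q\uparrow1}(1-q)V_q(x)\ge\eta$. For a policy that uses optimal actions, summing (1) over time and using $h\ge0$ gives average cost at most $\eta$. ∎

Fix any such $h$ and write $G,\Delta,u$ for $G_h,\Delta_h,u_h$. Working is the only optimal action where $\Delta>0$, and idling is the only one where $\Delta<0$. Define
$$g(n)\doteq G(n,0)=u(n,-1),\qquad H(n,y)\doteq h(n,y)-h(n,(y-1)^+).$$
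Since $g$ is nondecreasing, $ng(n)\le h(2n,0)\le Cn^2$. Therefore, on $B$,
$$0\le u(n,y)\le g(n)\le G(n,y)\le g(n+y)\le C(n+y).\tag{7}$$
Equation (1) can be written as
$$\mu_1u(n,y)+\mu_2H(n,y)=c(n,y)-\eta+\lambda G(n+1,y).\tag{8}$$

**Remark 1.** Suppose that a stationary policy has an invariant law $\pi$ with mean cost $\eta$. By (7) and (8), the increments of $h(X)$ are integrable under $\pi$. Truncating $h$ and using dominated convergence shows that they have mean zero. Averaging (1) then shows that the policy uses an optimal action wherever $\pi(x)>0$. Our results therefore describe every such policy.

Let $Z$ be the unconstrained walk with increments $I_i$. Its generator is
$$Lf(n,y)\doteq\lambda f(n+1,y)+\mu_1f(n-1,y+1)+\mu_2f(n,y-1)-f(n,y).$$

**Proposition 2.2.** *Let $x\in B$. If $\Delta(x)\ge0$, then $Lu(x)=\bar c$. If $\Delta(x)<0$, then $Lu(x)<\bar c$.*

*Proof.* Subtract (8) at $(n,y)$ from (8) at $(n-1,y+1)$. Use (5) and the identity $H(n-1,y+1)-H(n,y)=\Delta(n,y-1)-\Delta(n,y)$, which also holds for $y=0$. The result is
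$$\bar c=\lambda[\Delta(n+1,y)-\Delta(x)]+\mu_2[\Delta(n,y-1)-\Delta(x)]+\mu_1[u(n-1,y+1)-u(x)].$$
The first two brackets are nonnegative. If $\Delta(x)\ge0$, they equal the corresponding increments of $u$.

If $\Delta(x)<0$, the third bracket vanishes. Each of the first two is at least the corresponding increment of $u$, strictly so when that increment is positive. Hence either $Lu(x)=0$ or $0<Lu(x)<\bar c$. ∎

Thus $\min\{u,\bar c-Lu\}=0$ on $B$. This is the equation of a stopping problem in which one pays $\bar c$ per step of $Z$ and receives $g(n)$ on leaving $B$ at $(n,-1)$. The reward $g$ is itself unknown.

## 3 Analysis of the stopping problem

### 3.1 Comparison

For $O\subset B$, let $\partial O$ be the set of points outside $O$ that are obtained from a point of $O$ by adding one of the three increments.

**Lemma 2.** *Let $f$ and $v$ be functions on $O\cup\partial O$.*

1. *Suppose $f$ is bounded above by a polynomial, $f\le0$ on $\partial O$, and $Lf\ge0$ on $O\cap\{f>0\}$. Then $f\le0$ on $O$.*
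2. *Suppose $v\ge u$ on $\partial O$, and $v\ge0$ and $Lv\le\bar c$ on $O$. Then $u\le v$ on $O$.*
3. *Suppose $v$ is bounded above by a polynomial, $v\le u$ on $\partial O$, and $Lv\ge\bar c$ on $O\cap\{v>0\}$. Then $v\le u$ on $O$.*

*Proof.* Start $Z$ at $x\in O$ and let $\tau$ be its exit time from $O\cap\{f>0\}$. The sum of the coordinates of $Z$ has bounded increments with mean $-\nu$, so $P_x(\tau>i)$ decays exponentially. Since $f(Z_{i\wedge\tau})$ is a submartingale,
$$f(x)\le\mathbb E_x[f^+(Z_i);\tau>i]\to0 .$$
This proves part 1. Parts 2 and 3 follow from it and Proposition 2.2, with $f=u-v$ and $f=v-u$. ∎

### 3.2 Log-linear functions

The function $z_1^nz_2^y$ is harmonic for $Z$ when
$$\lambda z_1+\mu_1z_2/z_1+\mu_2/z_2=1 .\tag{9}$$
For example, $\rho_1^{N-n}$ is harmonic on $\{n<N\}$ (with $0^0=1$ if $\lambda=0$).

Over $z_1=1$, equation (9) has the two roots $z_2=1$ and $z_2=1/R$. Superposing the corresponding functions with a linear one gives, for $k\ge1$,
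$$K_k\doteq\frac{\bar c}{\mu_2}\sum_{j=0}^{k-1}(k-j)R^j=\frac{\bar c}{\mu_2}\cdot\frac{R^{k+1}-(k+1)R+k}{(R-1)^2}.\tag{10}$$
For $R=1$ the roots merge, and the sum gives $K_k=\bar c\,k(k+1)/(2\mu_2)$. Put $K_k\doteq0$ for $k\le0$. For $k\ge0$ we have $\mu_2(K_{k+1}-K_k)-\mu_1(K_k-K_{k-1})=\bar c$. Therefore
$$Lf(m,l)=\bar c\,1_{\{l\le y\}}\qquad\text{for } f(m,l)=K_{y-l}.\tag{11}$$

### 3.3 Bounds on the boundary data

**Proposition 3.1.**

1. *$(\mu_1-\lambda)g(n)\ge c_1n-\eta$ for $n\ge1$.*
2. *If $y$ is the least integer in $[0,w]$ with $u(w-y,y)=0$, then $\nu g(w+1)\ge c_1w+\bar cy-\eta$.*
3. *If $(n,y)\in B$ and $\Delta(n,y)\le0$, then $\nu G(n,y)\le c_1n+c_2y+C$.*

*Proof.* For $y=0$, equation (8) reads
$$\mu_1u(n,0)=c_1n-\eta+\lambda g(n+1).\tag{12}$$
Part 1 follows from $u(n,0)\le g(n)\le g(n+1)$.

For part 2 put $n=w-y$. If $y\ge1$, then $\Delta(n+1,y-1)>0$, so $H(n,y)\le G(n+1,y-1)\le G(n+1,y)$. If $y=0$, then $H(n,y)=0\le G(n+1,y)$. In both cases (8) gives $\nu G(n+1,y)\ge c(n,y)-\eta$. Now apply (7).

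For part 3 let $l\ge y$. Then $\Delta(n,l)\le0$, which says that $G(n,l)\le H(n-1,l+1)$. Equation (8) at $(n-1,l+1)$ gives
$$G(n,l)\le c(n,l+1)/\mu_2+\rho_2G(n,l+1).$$
Iterate this from $l=y$. The remainder vanishes by (7). ∎

### 3.4 A test for the optimal action

In this subsection $R\ge1$. The next result reads the sign of $\Delta$ from the values of $u$ that lie $k$ rows lower.

**Proposition 3.2.** *There is a constant $C_0$ with the following property. Let $n\ge2$, $1\le k\le y+1$ and $K_k\le n^2$.*

1. *If $\Delta(n,y)\ge0$ and $M=\lceil C_0\log n\rceil$, then $u(n+M,y-k)\ge K_k-1$.*
2. *Let $M=\lceil C_0\log n\rceil$ if $R>1$, and $M=\lceil C_0k^2\log n\rceil$ if $R=1$. If $\Delta(n,y)\le0$ and $M<n$, then $u(n-M,y-k)\le K_k+1$.*

*Proof.* For part 1 put $\theta\doteq u(n+M,y-k)$. We may assume $\theta\le K_k$. Let
$$O\doteq\{(m,l):1\le m<n+M,\ l>y-k\},\qquad v(m,l)\doteq\theta\Big(\frac{K_{y-l}}{K_k}+\rho_1^{\,n+M-m}\Big).$$
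By (11), $Lv\le\bar c$ on $O$. On the bottom and right parts of $\partial O$ we have $u\le\theta\le v$ by (M3), and on the left part $u=0$. Lemma 2 gives $u\le v$ on $O\cup\partial O$. Since $u(n-1,y+1)\le u(n,y)$ and $\mu_2K_1=\bar c$,
$$\bar c=Lu(n,y)\le\lambda u(n+1,y)+\mu_2u(n,y-1)\le\theta\big(\bar c/K_k+\rho_1^{M-1}\big).$$
Hence $\theta\ge K_k-K_k^2\rho_1^{M-1}/\bar c$. This is at least $K_k-1$ when $C_0$ is large.

For part 2 put $\theta\doteq u(n-M,y-k)$. Start $Z$ at $(n,y)$ and let $\zeta$ be the first time its second coordinate equals $y-k$ or $y+1$. Let $p$ be the probability of the first alternative. By (11), $pK_k=\bar c\,\mathbb E\zeta\ge\bar c$.

Before time $\zeta\wedge M$ the walk is in $B$, so $u(Z_i)-\bar c\,i$ is a supermartingale up to that time. By (M3),
$$0=u(n,y)\ge\theta\,(p-P(\zeta>M))-pK_k .$$
Since $\theta\le Cn$ and $1/p\le n^2/\bar c$, we get $\theta\le K_k+Cn^3P(\zeta>M)$.

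If $R>1$, the second coordinate has positive drift, and $P(\zeta>M)\le e^{-\delta M}$ by Hoeffding's inequality. If $R=1$, the mean exit time from any point of the strip is at most $Ck^2$, so the Markov property gives $P(\zeta>M)\le2e^{-\delta M/k^2}$. In both cases a large $C_0$ finishes the proof. ∎

**Proposition 3.3.** *We have $K_{s(n)}\le Cn$. Moreover, $g(n)-c_1n/\nu$ is $O(\log n)$ if $R>1$ and $O(\sqrt n)$ if $R=1$.*

*Proof.* Let $n$ be large, and let $k$ be least with $K_k>g(2n)+1$. By (10), $K_k\le(R+1)K_{k-1}+\bar c/\mu_2$, so $K_k\le Cn\le n^2$. Part 1 of Proposition 3.2 with $y=k-1$ shows that $\Delta(n,k-1)<0$. Thus $K_{s(n)}\le K_{k-1}\le Cn$. Small $n$ are covered because $s$ is nondecreasing.

It follows that $s(n)$ is $O(\log n)$ if $R>1$ and $O(\sqrt n)$ if $R=1$. Finally, (7) and parts 2 and 3 of Proposition 3.1 give
$$c_1n-C\le\nu g(n)\le c_1n+c_2s(n)+C. \qquad ∎$$

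## 4 Convergence of the switching curve

The following is our main result.

**Proposition 4.1.** *Let $\sigma$ be given by (2), (3) or (4). There are $C,\delta>0$ such that, with*
$$\epsilon_n\doteq\begin{cases}Cn^{-1}\log n,&\mu_1>\mu_2,\\ Cn^{-1/7},&\mu_1=\mu_2,\\ Ce^{-\delta n},&\mu_1<\mu_2,\end{cases}$$
*the following holds for all large $n$. Working is the only optimal action at $(n,y)$ if $y\le\sigma(n)-\epsilon_n$, and idling is the only optimal action if $y\ge\sigma(n)+\epsilon_n$.*

The counts of exceptions in Section 1 follow by counting the $n\le N$ for which $\sigma(n)$ is within $\epsilon_n$ of an integer.

### 4.1 The case $\mu_1>\mu_2$

*Proof of Proposition 4.1 for $\mu_1>\mu_2$.* If $K_{y+1}>n^2$ and $n$ is large, then $y>\sigma(n)$, and $\Delta(n,y)<0$ by (M3) and the proof of Proposition 3.3.

Otherwise $y=O(\log n)$, and we apply Proposition 3.2 with $k=y+1$. By Proposition 3.3, (10) and the definition of $\kappa$,
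$$u(n\pm M,-1)=\frac{c_1}{\nu}\,n+O(\log n),\qquad K_{y+1}=\frac{c_1}{\nu}\,\frac{R^y}{\kappa}+O(\log n).$$
Hence $\Delta(n,y)\ge0$ implies $R^y\le\kappa n+C\log n$, and $\Delta(n,y)\le0$ implies $R^y\ge\kappa n-C\log n$. Taking logarithms proves the claim. ∎

### 4.2 The case $\mu_1=\mu_2=\mu$

Here the second queue needs a time of order $n$ to cross the working region, and the first queue changes by order $n$ meanwhile. We therefore approximate $u$ by the solution of a parabolic free boundary problem.

Define $F$ on $\mathbb R$ by $F(\alpha)=F'(\alpha)=0$ and
$$F''(\xi)=2\bar c\Big(1+\alpha e^{\alpha^2/2}\int_\xi^\alpha e^{-z^2/2}dz\Big).$$
The function $\frac12F''+\frac12\xi F'-F$ has second derivative $\frac12(F''''+\xi F''')=0$. At $\alpha$ its derivative is $0$ and its value is $\bar c$, so it equals $\bar c$ everywhere. Evaluating it and its derivative at $0$ gives
$$F(0)=c_1,\qquad F'(0)=F'''(0)=-2\bar c\alpha e^{\alpha^2/2}.$$
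Consequently $U(t,y)\doteq\dfrac t\nu F\Big(\dfrac{\alpha y}{\beta\sqrt t}\Big)$ satisfies
$$\mu U_{yy}-\nu U_t=\bar c,\qquad U(t,0)=\frac{c_1t}{\nu},\qquad \mu U_y(t,0)=-d\sqrt t,\qquad d\doteq\bar c\beta e^{\alpha^2/2}.\tag{13}$$
We have $U\ge0$ for $y\le\beta\sqrt t$. Wherever $|y|/\sqrt t$ and $|r|/\sqrt t$ are bounded,
$$|\partial_t^i\partial_y^jU(t,y)|\le C_{ij}\,t^{1-i-j/2},\qquad U(t,\beta\sqrt t-r)=\frac{\bar c}{2\mu}r^2+O(|r|^3t^{-1/2}).\tag{14}$$

For $x=(n,y)\in B\cup\partial B$ put
$$t(x)\doteq n+\frac y2,\qquad r(x)\doteq\beta\sqrt{t(x)}+\frac\lambda\nu-y,$$
$$\hat v(x)\doteq U\Big(t(x),y-\frac\lambda\nu\Big),\qquad v\doteq\hat v\,1_{\{r\ge0\}} .$$
Then $t\ge1/2$, $r\le C\sqrt t$ and $0\le v\le Cr^2$. One step of $Z$ changes $r$ by at most $1+\beta$.

**Lemma 3.** *$Lv\le\bar c+C/t$ on $B$, and $Lv\ge\bar c-C/t$ on $B\cap\{r\ge1+\beta\}$.*

*Proof.* Only finitely many points have $t$ below a given bound, so we may take $t$ large. In the coordinates $(t,y)$, the walk has the step $(1,0)$ with probability $\lambda$ and the steps $(-\frac12,\pm1)$ with probability $\mu$ each. The odd derivatives in $y$ therefore cancel in Taylor's formula, and the remainder involves only $U_{tt}$, $U_{tyy}$ and $U_{yyyy}$. By (13) and (14),
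$$L\hat v(x)=\bar c+O(1/t)\qquad\text{if } r(x)\ge0 .$$
If $r(x)\ge1+\beta$, then $Lv(x)=L\hat v(x)$. If $0\le r(x)<1+\beta$, then (14) shows that $v\le\hat v$ at the neighbors of $x$, so $Lv(x)\le L\hat v(x)$.

If $r(x)<0$, the values of $r$ after the steps $(1,0)$, $(-1,1)$, $(0,-1)$ are at most $\beta/(2\sqrt t)$, $0$ and $1$ respectively. By (14), $Lv(x)\le\bar c/2+O(t^{-1/2})\le\bar c$. ∎

**Lemma 4.** *For every $p>0$ there is $C_p$ with $|u-v|\le C_pt^p$ on $B\cup\partial B$.*

*Proof.* For large $n$ and $-1\le y\le n^{1/4}$, (13) and (14) give
$$v(n,y)=\frac{c_1n}{\nu}-\Big(y-\frac\lambda\nu\Big)\frac{d\sqrt n}{\mu}+O\big((y+2)^2\big).\tag{15}$$
In particular $v(n,-1)=(c_1n+d\sqrt n)/\nu+O(1)$. For $0<p\le1/2$ consider the statement
$$g(n)=\frac{c_1n+d\sqrt n}{\nu}+O(n^p).\tag{16}$$
It holds for $p=1/2$ by Proposition 3.3. We show that (16) implies $|u-v|\le Ct^p$, and that this bound implies (16) with $p/2$ in place of $p$. The lemma then follows by induction.

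*From the boundary to the interior.* Assume (16). Since $v(0,y)=0$ for large $y$, we have $|u-v|\le At^p$ on $\partial B$ for all large $A$. Concavity and $Lt=-\nu$ give $L(t^p)\le-\nu pt^{p-1}$ on $B$.

For large $A$, Lemma 3 now gives $L(v+At^p)\le\bar c$ on $B$. Also, for large $A$, the inequality $v>At^p$ forces $r\ge1+\beta$, because $v\le Cr^2$. At such points $L(v-At^p)\ge\bar c$. Lemma 2 gives $|u-v|\le At^p$.

*From the interior to the boundary.* Assume $|u-v|\le Ct^p$. Fix a large $n$ and put $k\doteq\lceil n^{p/2}\rceil$. For $m\ge n$ and $-1\le y<k$, (15) shows that $u(m,y)>0$. Substituting $H(m,y)=G(m,y)-\Delta(m,y-1)$ in (8) gives, for $0\le y<k$,
$$\mu G(m,y)-\lambda G(m+1,y)=c(m,y)-\eta+\mu\,[u(m,y-1)-u(m,y)].$$
Let $\bar G(m)$ be the average of $G(m,y)$ over these $y$. The last term telescopes, and (15) yields, uniformly in $m\ge n$,
$$\mu\bar G(m)-\lambda\bar G(m+1)=c_1m+d\sqrt m+O(k+m^p/k).$$
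Multiply by $\rho_2^{m-n}/\mu$ and sum over $m\ge n$. Since $\bar G(m)=O(m)$,
$$\bar G(n)=\frac{c_1n+d\sqrt n}{\nu}+O(n^{p/2}).$$
By (7), $g(n)\le\bar G(n)\le g(n+k)$. The first inequality gives the upper bound in (16) with exponent $p/2$. The second, used with $n-\lceil n^{p/2}\rceil$ in place of $n$, gives the lower bound. ∎

*Proof of Proposition 4.1 for $\mu_1=\mu_2$.* By (M3) it suffices to treat $|y-\sigma(n)|\le2$. Apply Proposition 3.2 with $k=\lfloor n^{1/6}\rfloor$. In both of its parts $M=O(n^{1/3}\log n)$. At $x'=(n\pm M,y-k)$,
$$r(x')=\beta\sqrt n+\frac{\beta^2}4+\frac\lambda\nu-y+k+O(n^{-1/6}\log n)=k+\frac12+\sigma(n)-y+O(n^{-1/6}\log n).$$
Now use (14), Lemma 4 with $p=1/42$, and $K_k=\bar c(k^2+k)/(2\mu)$. They give
$$u(x')-K_k=\frac{\bar ck}{\mu}\,(\sigma(n)-y)+O(n^{1/42}).$$
Hence $\Delta(n,y)\ge0$ implies $y\le\sigma(n)+Cn^{-1/7}$, and $\Delta(n,y)\le0$ implies $y\ge\sigma(n)-Cn^{-1/7}$. ∎

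### 4.3 The case $\mu_1<\mu_2$

Put $\gamma\doteq a_1/a_2$ and $\ell(n,y)\doteq a_1n-a_2(y+1)$. The increments of $\ell(Z)$ are those of $S$, so $L\ell=\bar c$. Part 1 of Proposition 3.1 and part 3 of Lemma 2 give
$$u\ge\ell-\eta/(\mu_1-\lambda)\quad\text{on }B\cup\partial B.\tag{17}$$

Let $\varkappa_0\doteq(\mu_1-\lambda)/(\mu_2-\mu_1)$. Since $1/\gamma=\varkappa_0c_2/c_1$, we can fix numbers $\varkappa_0<\varkappa_1<1/\gamma<\varkappa_2$. Define
$$e_j(n,y)\doteq\exp(-\varepsilon(n-\varkappa_jy)),\qquad j=1,2 .$$
Then
$$Le_j/e_j=\lambda e^{-\varepsilon}+\mu_1e^{\varepsilon(1+\varkappa_j)}+\mu_2e^{-\varepsilon\varkappa_j}-1 .$$
At $\varepsilon=0$ this vanishes and has negative derivative. Hence $Le_j\le0$ for all small $\varepsilon>0$.

**Lemma 5.** *There is a constant $b'$ such that $g(n)=a_1n+b'+O(e^{-\delta n})$.*

*Proof.* Put $G(n,-1)\doteq G(n,0)$. Subtract (8) at $(n-1,y)$ from (8) at $(n,y)$. Use $H(n,y)-H(n-1,y)=G(n,y)-G(n,y-1)$ and (5) to get
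$$LG(n,y)=-c_1\qquad\text{whenever }(n,y)\in B\text{ and }u(n-1,y)>0.\tag{18}$$
Thus $J(n,y)\doteq G(n,y+1)-G(n,y)\ge0$ is harmonic on
$$O\doteq\{(n,y)\in B:u(n-1,y+1)>0\},$$
and $J(n,-1)=0$.

The other points of $\partial O$ lie in $B\setminus O$. There (17) gives $n\le y/\gamma+C$, so by (7), $J\le C(1+y)\le Ce_2$. Part 1 of Lemma 2 gives $J\le Ce_2$ on $O$. In particular $J(n,0)\le Ce^{-\varepsilon n}$.

Let $D_n\doteq g(n)-g(n-1)-a_1$. For large $n$, (18) at $(n,0)$ reads
$$D_n=\rho_1D_{n+1}+J(n-1,0).$$
Since $D_n=O(n)$, iteration gives $D_n=O(e^{-\varepsilon n})$. Summing over $n$ proves the lemma. ∎

*Proof of Proposition 4.1 for $\mu_1<\mu_2$.* Since $S$ has bounded steps and positive drift, $W$ has an exponential tail and $p_0\doteq P(W=0)>0$. Define
$$r(x)\doteq\ell(x)+b'+\mathbb EW,\qquad v(x)\doteq\mathbb E(r(x)-W)^+ .$$

Let $\chi$ be a step of $S$, independent of $W$, and put $Y\doteq W-\chi$. Then $Y^+$ has the law of $W$, so $\mathbb EY^-=\mathbb E\chi=\bar c$. The identity $(r-Y)^+-(r-Y^+)^+=(Y^--r^-)^+$ gives
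$$Lv(x)=\bar c-\mathbb E\min\{Y^-,r(x)^-\}.$$
Considering the events $\{W=0,\chi=a_2\}$ and $\{W=0\}$, we obtain
$$Lv=\bar c\ \text{ on }\{v>0\},\qquad Lv\le\bar c-p_0\mu_2\min\{a_2,r^-\},\qquad v\ge p_0r^+ .\tag{19}$$

By Lemma 5 and the tail of $W$, we have $v(n,-1)=g(n)+O(e^{-\delta n})$. Also $v(0,y)=0$ for large $y$. For small $\varepsilon$ we therefore have $|u-v|\le Ce_1$ on $\partial B$. Lemma 2, applied to $v\pm Ce_1$, extends this bound to $B$. Since $\varkappa_1\gamma<1$,
$$|u-v|(n,y)\le Ce^{-\delta n}\qquad\text{for } y\le\gamma n+O(1).\tag{20}$$

In particular $u(n,0)=a_1n-a_2+b'+o(1)$. Inserting this and Lemma 5 in (12) gives
$$\mu_1(b'-a_2)=\lambda(a_1+b')-\eta .$$
Hence $b'=b$ and $r(n,y)=a_2(\sigma(n)-y)$.

By (M3) it suffices to treat $|y-\sigma(n)|\le2$. Take the constant in $\epsilon_n$ large. If $y\le\sigma(n)-\epsilon_n$, then (19) and (20) give $u(n,y)>0$. If $y\ge\sigma(n)+\epsilon_n$, they give $Lu(n,y)<\bar c$, so $\Delta(n,y)<0$ by Proposition 2.2. ∎

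### 4.4 The relative value function

The leading term of $h(n,0)$ is the quadratic cost of the fluid model. The estimates above identify the next term.

**Proposition 4.2.** *As $n\to\infty$, for every $p>0$,*
$$h(n,0)=\begin{cases}\dfrac{c_1n^2}{2\nu}+\dfrac{\bar c\,n\log n}{\nu\log R}+O(n),&\mu_1>\mu_2,\\[3mm] \dfrac{c_1n^2}{2\nu}+\dfrac{2\bar c\beta e^{\alpha^2/2}}{3\nu}\,n^{3/2}+O(n^{1+p}),&\mu_1=\mu_2,\\[3mm] \dfrac{a_1n(n+1)}2+bn+O(1),&\mu_1<\mu_2.\end{cases}$$

*Proof.* We have $h(w,0)=\sum_{m\le w}g(m)$, so the last two cases follow from (16) and Lemma 5.

Let $R>1$. By Proposition 4.1, the integer $y$ in part 2 of Proposition 3.1 is at least $\log_Rw-C$. Summing the resulting bound on $g$ gives the lower estimate.

For the upper estimate put $y=s(w)=\log_Rw+O(1)$. Part 3 of Proposition 3.1 applies to $(m,y)$ for all $m\le w$. Therefore
$$h(w-y,y)=h(0,y)+\sum_{m\le w-y}G(m,y)\le\frac{c_1w^2/2+\bar cwy}{\nu}+O(w).$$
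It remains to bound $h(w,0)-h(w-y,y)$, which is at most $\sum_{0\le j<y}u(w,j)$. Part 2 of Proposition 3.2 at $(2w,s(2w))$ gives $u(w,j)\le K_{s(2w)-j}+1$. Since $K_k\ge RK_{k-1}$ and $K_{s(2w)}\le Cw$, the sum is $O(w)$. ∎

## 5 Numerical example

The case $\lambda=0$ can be checked by hand. Take $\mu_1=\mu_2=1/2$, $c_1=1/2$ and $c_2=1$. By (12), $u(n,0)=n$. For $y\ge1$, Proposition 2.2 gives
$$u(n,y)=\tfrac12\big(u(n,y-1)+u(n-1,y+1)-1\big)^+ ,$$
and working is optimal exactly when the expression in parentheses is nonnegative. Here $\alpha\approx0.8769$, and (3) becomes $\sigma(n)\approx1.2401\sqrt n-0.1155$.

| $y$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| least $n$ at which working is optimal | 1 | 3 | 7 | 11 | 17 | 25 |
| solution $n$ of $\sigma(n)=y$ | 0.81 | 2.91 | 6.31 | 11.01 | 17.02 | 24.32 |

In these six rows, the rule "work if $y<\sigma(n)$" is wrong only at $(11,4)$ and $(17,5)$. At both states $|y-\sigma(n)|<0.003$.

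## 6 Literature review

The model and the monotone structure of its optimal policy are due to Rosberg, Varaiya and Walrand [12]. Hajek [7] and Weber and Stidham [17] obtained monotone optimal policies for wider classes of networks. Lemma 1 is an instance of their inductive method. The limit in Proposition 2.1 is the usual vanishing discount argument [13].

Fluid models of such problems are solved in [2], and [1] discusses stochastic corrections to them. The book [11] treats the tandem model at length. The slope $a_1/a_2$ in (4) is that of the fluid switching line. Our contribution in that case is the intercept and the exponentially small error.

The closest works are [6] and [10]. Gajrat, Hordijk and Ridder [6] ask which fluid optimal policy for a controlled tandem queue has the smallest next term in its value function. They study logarithmic switching curves by large deviations. Proposition 4.2 gives expansions of this kind for the exactly optimal relative value function in all three cases. Meyn [10] uses a safety stock that grows logarithmically with the state, and proves that the resulting policy has average cost at most $\eta+K_0\log\eta$, with $K_0$ independent of the load. Van Leeuwen and Núñez-Queija [9] approximate the optimal policy for $\mu_1>\mu_2$ by a near-optimal threshold rule. Bounds on cost do not by themselves determine the optimal action at remote states, because such states carry very little stationary mass.

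Several of our techniques come from earlier work.

- The link between the derivative of a value function and a stopping problem goes back to Bather and Chernoff [3] and Karatzas and Shreve [8], for the control of diffusions. In our problem the stopping reward $g$ depends on the solution, which is why Proposition 3.1 and Lemmas 4 and 5 are needed.
- Sezer [14] takes log-linear harmonic functions of the unconstrained tandem walk from its characteristic surface, and superposes pairs of them to meet a boundary condition when computing exit probabilities. We use such functions as barriers.
- Self-similar stopping problems with square root boundaries appear in [15]. The term $-1/2$ in (3) is the lattice correction familiar from Chernoff and Petkau [4].
- The function $v$ of subsection 4.3 is a form of the solution of Darling, Liggett and Taylor [5] for stopping a random walk with a linear reward.

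## 7 Conclusion

### 7.1 Sharper forms of the result

Proposition 4.1 is asymptotic in $n$, and its constants are not uniform as $\lambda$ approaches a service rate or as $\mu_1-\mu_2\to0$. A description of the passage between (2), (3) and (4) remains open. We do not expect the exponent $1/7$ to be optimal. The intercept in (4) involves the optimal cost $\eta$, for which we have no closed form when $\lambda>0$.

### 7.2 Other networks

Proposition 2.2 works because both uncontrolled transitions, an arrival and a departure, make service at the first queue more attractive. It is natural to try the same reduction on other two dimensional control problems with this property. For three or more queues in tandem the gains from service at different stations are coupled, and locating their switching surfaces with comparable precision is a problem for future work.

## References

1. F. Avram. Optimal control of fluid limits of queueing networks and stochasticity corrections. In *Mathematics of Stochastic Manufacturing Systems*, Lectures in Applied Mathematics 33. AMS, 1997.
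2. F. Avram, D. Bertsimas and M. Ricard. Fluid models of sequencing problems in open queueing networks; an optimal control approach. In *Stochastic Networks*, IMA Volumes 71. Springer, 1995.
3. J. Bather and H. Chernoff. Sequential decisions in the control of a spaceship. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.*, vol. 3, 1967.
4. H. Chernoff and A. J. Petkau. An optimal stopping problem for sums of dichotomous random variables. *Ann. Probab.* 4, 1976.
5. D. A. Darling, T. Liggett and H. M. Taylor. Optimal stopping for partial sums. *Ann. Math. Statist.* 43, 1972.
6. A. Gajrat, A. Hordijk and A. Ridder. Large-deviations analysis of the fluid approximation for a controllable tandem queue. *Ann. Appl. Probab.* 13:1423–1448, 2003.
7. B. Hajek. Optimal control of two interacting service stations. *IEEE Trans. Automat. Control* 29, 1984.
8. I. Karatzas and S. E. Shreve. Connections between optimal stopping and singular stochastic control I. Monotone follower problems. *SIAM J. Control Optim.* 22, 1984.
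9. D. van Leeuwen and R. Núñez-Queija. Near-optimal switching strategies for a tandem queue. In *Markov Decision Processes in Practice*, 439–459. Springer, 2017.
10. S. P. Meyn. Dynamic safety-stocks for asymptotic optimality in stochastic networks. *Queueing Systems* 50:255–297, 2005.
11. S. P. Meyn. *Control Techniques for Complex Networks*. Cambridge University Press, 2008.
12. Z. Rosberg, P. Varaiya and J. Walrand. Optimal control of service in tandem queues. *IEEE Trans. Automat. Control* 27:600–610, 1982.
13. L. I. Sennott. Average cost optimal stationary policies in infinite state Markov decision processes with unbounded costs. *Oper. Res.* 37, 1989.
14. A. D. Sezer. Approximation of excessive backlog probabilities of two tandem queues. arXiv:1801.04674, 2018.
15. L. A. Shepp. Explicit solutions to some problems of optimal stopping. *Ann. Math. Statist.* 40, 1969.
16. F. Spitzer. A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* 82, 1956.
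17. R. R. Weber and S. Stidham. Optimal control of service rates in networks of queues. *Adv. Appl. Probab.* 19:202–218, 1987.
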